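\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\psh}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Amp}{{\rm Amp}}
\newcommand{\Sc}{\mathcal S}
\numberwithin{equation}{section}

\begin{document}

\title{Semiconcave obstacles and envelopes of supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedj, Lu and Zeriahi proved that taking the (quasi-)pluri\-sub\-harmonic envelope turns viscosity supersolutions of a complex Monge-Amp\`ere equation into pluripotential supersolutions. We give a short proof which treats big cohomology classes and domains of $\C^n$ at the same time. It solves no auxiliary equation and uses no comparison principle. The envelope is approximated locally by envelopes of semiconcave functions on $\C^n$, whose Monge-Amp\`ere measures can be computed pointwise.
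\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, with a smooth closed real $(1,1)$-form $\theta$ and a volume form $dV$, and let $F:X\times\R\to[0,+\infty)$ be continuous. The equation
\begin{equation}\tag{CMA}\label{CMA}
(\theta+dd^c u)^n=F(x,u)\,dV
\end{equation}
can be understood in the pluripotential sense \cite{BT76,BT82} or in the viscosity sense \cite{EGZ11}. A viscosity supersolution $u$ is only lower semicontinuous and need not be $\theta$-psh, so it has no Monge-Amp\`ere measure in general. Guedj, Lu and Zeriahi \cite[Theorem A]{GLZ19} related the two kinds of supersolutions by means of the envelope
\[
P_\theta(u):=\big(\sup\{v\in\psh(X,\theta)\,:\,v\le u\}\big)^*.
\]
The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{thmA}
Let $u:X\to\R$ be a viscosity supersolution of \eqref{CMA}. Assume that
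\begin{itemize}
\item either $X$ is compact K\"ahler and the class of $\theta$ is big,
\item or $X$ is a domain of $\C^n$, $\theta=0$ and $u$ is bounded.
\end{itemize}
Then $P_\theta(u)$ is a pluripotential supersolution of \eqref{CMA}.
\end{thmA}

This contains the three versions stated in \cite[Theorems 3.5, 3.7 and 3.9]{GLZ19}. Unlike those statements, it does not require $F$ to be non-decreasing in its second variable, nor the domain to be bounded or pseudoconvex. Both cases follow from Theorem \ref{thm:main}, which holds on any complex manifold.

\smallskip

The proof in \cite{GLZ19} follows a method of Berman \cite{Ber19}. One solves the equation with an extra factor $e^{\beta(\f-u)}$ on the right-hand side and lets $\beta\to+\infty$. In a big class this calls for the existence theorems of \cite{BEGZ10,BBGZ13}, the viscosity interpretation of the solutions, the viscosity comparison principle, and the pluripotential comparison and domination principles. In a domain one needs the solution of the Dirichlet problem, the local comparison principles and Josefson's theorem. The later extensions \cite{DDT19,DL20} use the same method, and we know of no earlier proof that avoids it.

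None of these results is used here. The only theorem on the Monge-Amp\`ere operator that we need is its continuity along monotone sequences. The argument has two parts.
\begin{itemize}
\item On the whole of $\C^n$, the psh envelope of a semiconcave function is $\mathcal C^{1,1}$, by translation invariance. Its Monge-Amp\`ere measure is therefore a pointwise determinant, which a viscosity inequality can bound directly.
\item Near a given point, $P_\theta(u)$ is obtained from such envelopes by two monotone limits. The obstacles are given by formula \eqref{eq:obstacle}.
\end{itemize}

The first part is essentially known. The $\mathcal C^{1,1}$ estimate by averaging is due to Bedford and Taylor \cite{BT76} in the ball, and Berman \cite[Section 2]{Ber09} carried it out with translations for $\mathcal C^{1,1}$ weights on $\C^n$. We combine it with the usual bump construction from Perron's method \cite[Section 4]{CIL92}. The contribution of this note is the second part. In it we use inf-convolution and a Dini-type argument, both of which already appear in the local proof of \cite{GLZ19}.

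Three other precedents should be mentioned. Supersolutions of class $\mathcal C^2$ were treated in \cite[Lemma 4.7]{EGZ11}. Convex envelopes of supersolutions of real equations were studied by Alvarez, Lasry and Lions \cite{ALL97}. For the $p$-Laplacian, Julin and Juutinen \cite{JJ12} used inf-convolution to pass from viscosity to weak supersolutions without the viscosity uniqueness theory.

\medskip

\noindent{\bf Organization of the paper.}
Section \ref{sec:prelim} lists the classical facts that we use. Envelopes on $\C^n$ are studied in Section \ref{sec:env}, and Theorem A is proved in Section \ref{sec:visc}. Section \ref{sec:app} contains a short application. No result of \cite{GLZ19} is used in the proofs, and Theorems B and C of that paper are not discussed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Plurisubharmonic functions}

In $\C^n$ we write $B_r=\{|z|<r\}$ and $d\lambda=(dd^c|z|^2)^n$. The complex Hessian matrix of $q$ is denoted by $Hq$, so that $(dd^cq)^n=\det(Hq)\,d\lambda$ when $q$ is smooth. We fix standard radial mollifiers $\eta_r$ supported in $B_r$. If $w$ is psh, the functions $w*\eta_r$ are smooth and psh, and decrease to $w$ as $r\searrow0$.

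Besides the elementary properties of psh functions (maximum principle, gluing, decreasing limits), we use the next two results. Textbook proofs can be found in \cite{GZ17}.

\begin{lem}[Choquet]\label{lem:choquet}
Let $\Sc$ be a non-empty family of psh functions on a domain of $\C^n$, locally uniformly bounded above and stable under finite maxima. Then $(\sup\Sc)^*$ is psh, and some sequence in $\Sc$ increases to it almost everywhere.
\end{lem}

\begin{thm}[Bedford-Taylor \cite{BT82}]\label{thm:BT}
Let $\psi_j,\psi$ be locally bounded psh functions on a domain of $\C^n$. If $\psi_j$ decreases to $\psi$, or increases to $\psi$ almost everywhere, then $(dd^c\psi_j)^n\to(dd^c\psi)^n$ weakly.
\end{thm}

We also use Rademacher's theorem: a Lipschitz map is differentiable almost everywhere, and its pointwise and distributional derivatives agree.

\subsection{Big cohomology classes}\label{sec:big}

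The following facts serve only to deduce the compact case of Theorem A from Theorem \ref{thm:main}. Let $(X,\omega)$ be compact K\"ahler. There is a constant $A$ such that
\begin{equation}\label{eq:L1}
\int_X\big(\sup_Xv-v\big)\,\omega^n\le A\qquad\text{for all }v\in\psh(X,\theta),
\end{equation}
see \cite{GZ05}. When the class of $\theta$ is big, the $\theta$-psh function $V_\theta:=P_\theta(0)\le0$ is locally bounded on the ample locus $\Amp(\theta)$, a non-empty Zariski open set. A $\theta$-psh function $\f$ has minimal singularities if $\f\ge V_\theta-C$ for some constant $C$. Its Monge-Amp\`ere measure $\MA(\f)$ is then the Bedford-Taylor measure $(\theta+dd^c\f)^n$ on $\Amp(\theta)$, extended by zero to $X$ \cite{BEGZ10}.

\section{Envelopes of semiconcave functions}\label{sec:env}

In this section $X=\C^n$ and $\theta=0$, and we write $P$ for $P_0$.

\begin{defi}
A function $h:\C^n\to\R$ is semiconcave if $h-C|z|^2$ is concave for some constant $C\ge0$.
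\end{defi}

Such functions are continuous, and the minimum of two of them is semiconcave.

\begin{pro}\label{pro:entire}
Let $h:\C^n\to\R$ be semiconcave and bounded below, and set $\psi=P(h)$.

1. The function $\psi$ is psh, $\psi\le h$, and $\nabla\psi$ is Lipschitz. Moreover $H\psi\ge0$ almost everywhere and $(dd^c\psi)^n=\det(H\psi)\,d\lambda$.

2. If $\nabla\psi$ is differentiable at $a$ and $H\psi(a)>0$, then $\psi(a)=h(a)$.
\end{pro}

\begin{proof}
1. Since $h$ is continuous we have $\psi\le h$, so $\psi$ is the largest psh minorant of $h$. Let $h-C|z|^2$ be concave. For each $\xi\in\C^n$ the function
\[
z\mapsto\tfrac12\big(\psi(z+\xi)+\psi(z-\xi)\big)-C|\xi|^2
\]
is psh and lies below $h$, hence below $\psi$. Thus
\[
\psi(z+\xi)+\psi(z-\xi)-2\psi(z)\le2C|\xi|^2 .
\]
This inequality passes to $\psi*\eta_r$. The eigenvalues of the real Hessian of $\psi*\eta_r$ are therefore at most $2C$. Their sum is non-negative, so they are all at least $-2(2n-1)C$. Letting $r\to0$, we see that $\psi$ is $\mathcal C^1$ with Lipschitz gradient. The semipositive matrices $H(\psi*\eta_r)=(H\psi)*\eta_r$ are uniformly bounded and converge to $H\psi$ almost everywhere. The formula for $(dd^c\psi)^n$ now follows from Theorem \ref{thm:BT}.

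\smallskip

2. At such a point, $\psi(z)=T(z)+o(|z-a|^2)$, where $T$ is the Taylor polynomial of order two. For small $\e>0$ the polynomial $q_\e:=T-\e|z-a|^2$ satisfies
\begin{equation}\label{eq:test}
\begin{gathered}
Hq_\e=H\psi(a)-\e I>0,\qquad q_\e(a)=\psi(a),\\
q_\e<\psi\ \text{ in a punctured neighborhood of }a.
\end{gathered}
\end{equation}
Suppose that $\psi(a)<h(a)$. Choose a small ball $B$ centered at $a$, and then $\delta>0$, such that $q_\e+\delta<h$ on $\bar B$ and $q_\e+\delta<\psi$ on $\partial B$. Replacing $\psi$ by $\max(\psi,q_\e+\delta)$ in $B$ gives a psh minorant of $h$ which exceeds $\psi$ at $a$. This is a contradiction.
\end{proof}

\section{From viscosity to pluripotential supersolutions}\label{sec:visc}

We return to the general data $X,\theta,dV,F$ of the introduction.

\subsection{The two notions of supersolution}

For a real $(1,1)$-form $\alpha$ at a point, set $\alpha_+=\alpha$ if $\alpha\ge0$, and $\alpha_+=0$ if not. Let $U\subset X$ be open.

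\begin{defi}
A lower semicontinuous function $u:U\to\R$ is a viscosity supersolution of \eqref{CMA} in $U$ if
\[
(\theta+dd^cq)_+^n\le F(x_0,u(x_0))\,dV\quad\text{at }x_0
\]
for every $x_0\in U$ and every lower test $q$ at $x_0$, that is, every $\mathcal C^2$ function with $q\le u$ near $x_0$ and $q(x_0)=u(x_0)$.
\end{defi}

\begin{defi}
A locally bounded $\theta$-psh function $\f$ on $U$ is a pluripotential supersolution of \eqref{CMA} in $U$ if $(\theta+dd^c\f)^n\le F(x,\f)\,dV$ as measures on $U$. For a function with minimal singularities in a big class, the condition on $X$ is $\MA(\f)\le F(x,\f)\,dV$.
\end{defi}

\subsection{Envelopes on an arbitrary manifold}

\begin{thm}\label{thm:main}
Let $u:X\to[-\infty,+\infty]$ restrict to a viscosity supersolution of \eqref{CMA} in an open set $U$. Assume that the family
\[
\Sc:=\{v\in\psh(X,\theta)\,:\,v\le u\}
\]
is locally uniformly bounded above in $U$, and has a member which is locally bounded in $U$. Then $\f:=P_\theta(u)$ is a pluripotential supersolution of \eqref{CMA} in $U$.
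\end{thm}

\begin{proof}
Fix a point of $U$ and a coordinate ball $B_5\subset U$ centered there. It suffices to prove the inequality in $B_1$. Choose $\rho\in\mathcal C^\infty(X)$ with $dd^c\rho=\theta$ in $B_4$, and replace $\theta$, $u$, $F(x,t)$ by $\theta-dd^c\rho$, $u+\rho$, $F(x,t-\rho(x))$. After absorbing a density into $F$, we may thus assume that $\theta=0$ and $dV=d\lambda$ in $B_4$.

By Lemma \ref{lem:choquet} there are $v_j\in\Sc$ which increase to $\f$ almost everywhere in $B_4$. Taking their maximum with a locally bounded member of $\Sc$, we can arrange that for some $M>0$
\[
-M\le v_j\le\f\le M\quad\text{in }B_4 .
\]
In particular $u\ge-M$ in $B_4$.

\medskip

{\it Step 1. Semiconcave obstacles on $\C^n$.}
For $s>0$ consider the inf-convolution
\[
u_s(z):=\min_{\zeta\in\bar B_2}\big(u(\zeta)+s|z-\zeta|^2\big),\qquad z\in\C^n .
\]
We have $u_s\ge-M$, and $u_s-s|z|^2$ is concave as an infimum of affine functions. As $s\to+\infty$, $u_s$ increases to $u$ on $\bar B_2$, by lower semicontinuity, and to $+\infty$ elsewhere.

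Next, extend $v_j|_{\bar B_3}$ to $\C^n$ by setting
\[
w_j:=\begin{cases}\max\big(v_j,\,M(|z|^2-10)\big)&\text{in }B_4,\\ M(|z|^2-10)&\text{in }\C^n\setminus B_4.\end{cases}
\]
Then $w_j=v_j$ on $\bar B_3$ and $w_j=M(|z|^2-10)$ where $|z|^2\ge11$. Hence $w_j$ is psh on $\C^n$, and $w_j\ge -M$. For $k\ge1$ the smooth function $w_{j,k}:=w_j*\eta_{1/k}$ has constant real Hessian outside a compact set, and $w_{j,k}\le M$ on $\bar B_2$.

Fix a smooth function $\chi\ge0$ with compact support in $B_2$ and equal to $3M$ on $B_1$. Define
\begin{equation}\label{eq:obstacle}
h_{j,k}:=\min\big(u_j,\ w_{j,k}+\chi\big),\qquad\psi_{j,k}:=P(h_{j,k}),
\end{equation}
the envelope being taken on $\C^n$. The obstacle $h_{j,k}$ is semiconcave and at least $-M$, so Proposition \ref{pro:entire} applies to it. Since $h_{j,k}\le M$ on $\partial B_2$, the maximum principle gives
\begin{equation}\label{eq:bound}
-M\le\psi_{j,k}\le M\quad\text{on }\bar B_2 .
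\end{equation}
Like their obstacles, the functions $\psi_{j,k}$ decrease with $k$ and increase with $j$. Therefore $\psi_j:=\lim_k\psi_{j,k}$ is an increasing sequence of psh functions.

\medskip

{\it Step 2. The sequence $\psi_j$ increases to $\f$ almost everywhere in $B_2$.}
By \eqref{eq:obstacle} we have $\psi_j\le u$ in $B_2$, and $\psi_j\le v_j$ in $B_2\setminus\operatorname{supp}\chi$. The function equal to $\max(\psi_j,v_j)$ in $B_2$ and to $v_j$ in $X\setminus B_2$ thus belongs to $\Sc$. It follows that $\psi_j\le\f$ in $B_2$.

For the other direction, fix $m\ge1$ and $\delta>0$. The sets
\[
K_j:=\{z\in\C^n\,:\,u_j(z)\le w_m(z)-\delta\}
\]
are closed and decrease with $j$. Their intersection is empty, because $\lim_ju_j\ge w_m$ on $\C^n$. They are compact for $j\ge4M$, since then
\[
u_j(z)\ge-M+j|z|^2/4\ge w_m(z)\qquad\text{for }|z|\ge4 .
\]
So $K_j$ is empty for all large $j\ge m$. For such $j$ and for every $k$, $w_m-\delta$ is a psh minorant of $h_{j,k}$, whence $w_m-\delta\le\psi_j$. We obtain $\lim_mv_m\le\lim_j\psi_j\le\f$ in $B_2$, which proves the assertion.

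\medskip

{\it Step 3. The Monge-Amp\`ere measure of $\psi_{j,k}$ in $B_1$.}
Fix $j>2M$ and $k\geq 1$, and write $\psi=\psi_{j,k}$. Let $a\in B_1$ be a point where $\nabla\psi$ is differentiable and $H\psi(a)>0$. Proposition \ref{pro:entire} gives $\psi(a)=h_{j,k}(a)$. As $\psi(a)\le M<w_{j,k}(a)+\chi(a)$, this means that
\[
\psi(a)=u_j(a)=u(b)+j|a-b|^2\qquad\text{for some }b\in\bar B_2 .
\]
Consequently $|u(b)|\le M$ and $|a-b|\le\sqrt{2M/j}<1$, so $b\in B_2$. Let $q_\e$ be as in \eqref{eq:test}. For $z$ near $b$,
\[
q_\e(z+a-b)\le\psi(z+a-b)\le u_j(z+a-b)\le u(z)+j|a-b|^2,
\]
with equality throughout at $z=b$. Hence $q_\e(\,\cdot+a-b)-j|a-b|^2$ is a strictly psh lower test for $u$ at $b$. Applying the viscosity inequality and letting $\e\to0$, we get
\begin{equation}\label{eq:pointwise}
\det H\psi(a)\le F(b,u(b)).
\end{equation}

It remains to replace $(b,u(b))$ by $(a,\psi(a))$. From $u_{j/2}(a)\le u(b)+\frac j2|a-b|^2$ we deduce that
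\[
0\le\psi(a)-u(b)=j|a-b|^2\le2\big(u_j(a)-u_{j/2}(a)\big).
\]
Let $\sigma$ be a bounded non-decreasing modulus of continuity of $F$ on $\bar B_2\times[-M,M]$, for the distance $|z-z'|+|t-t'|$, and set
\[
e_j:=\sigma\Big(\sqrt{2M/j}+2(u_j-u_{j/2})\Big).
\]
Then \eqref{eq:pointwise} yields $\det H\psi(a)\le F(a,\psi(a))+e_j(a)$. At almost every other point of $B_1$ the determinant vanishes. By Proposition \ref{pro:entire} we conclude that
\begin{equation}\label{eq:approx}
(dd^c\psi_{j,k})^n\le\big(F(z,\psi_{j,k})+e_j\big)\,d\lambda\quad\text{in }B_1 .
\end{equation}

\medskip

{\it Conclusion.}
The Borel functions $e_j$ are uniformly bounded and do not depend on $k$. They tend to $0$ pointwise in $B_1$, since $u_j$ and $u_{j/2}$ have the same finite limit $u$ there. In \eqref{eq:approx} let first $k\to+\infty$ and then $j\to+\infty$. By \eqref{eq:bound} and Step 2, Theorem \ref{thm:BT} applies to the left-hand side and dominated convergence to the right-hand side. This gives $(dd^c\f)^n\le F(z,\f)\,d\lambda$ in $B_1$.
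\end{proof}

\begin{rem}
The inequality $P_\theta(u)\le u$ may fail at some points. This is why the obstacles are built from the $v_j$ rather than from $\f$, and why the limit in $k$ is taken first. The functions glued in Step 2 then lie below $u$ everywhere, and no pluripolar set has to be removed.
\end{rem}

\subsection{The global context}

\begin{thm}\label{thm:global}
Let $(X,\omega)$ be compact K\"ahler and let the class of $\theta$ be big. If $u:X\to\R$ is a viscosity supersolution of \eqref{CMA}, then $P_\theta(u)$ is $\theta$-psh with minimal singularities and
\[
\MA(P_\theta(u))\le F(x,P_\theta(u))\,dV\quad\text{on }X .
\]
\end{thm}

\begin{proof}
The function $V_\theta+\min_Xu$ belongs to $\Sc$ and is locally bounded in $\Amp(\theta)$. As $u$ is finite, one of the closed sets $E=\{u\le c\}$, $c\in\mathbb N$, has positive volume. For $v\in\Sc$, inequality \eqref{eq:L1} gives $(\sup_Xv-c)\int_E\omega^n\le A$. So $\Sc$ is uniformly bounded above, and $P_\theta(u)$ is $\theta$-psh with minimal singularities. Theorem \ref{thm:main} gives the inequality on $U=\Amp(\theta)$, and $\MA(P_\theta(u))$ has no mass outside this set.
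\end{proof}

\subsection{The local context}

\begin{thm}\label{thm:local}
Let $X$ be a domain of $\C^n$ and let $\theta=0$. If $u$ is a bounded viscosity supersolution of \eqref{CMA} in $X$, then its psh envelope in $X$ is a pluripotential supersolution.
\end{thm}

\begin{proof}
The family $\Sc$ contains the constant $\inf_Xu$ and is bounded above by $\sup_Xu$. Apply Theorem \ref{thm:main} with $U=X$.
\end{proof}

Theorems \ref{thm:global} and \ref{thm:local} together prove Theorem A.

\section{An application}\label{sec:app}

We have not used the balayage theorem, according to which the Monge-Amp\`ere measure of an envelope is carried by the contact set. For $V_\theta$ this property follows from Theorem A, as part of the following known bound (see \cite{BD12,Ber19} and \cite[Proposition 5.2]{GLZ19}).

\begin{pro}
If $X$ is compact K\"ahler and the class of $\theta$ is big, then $\MA(V_\theta)\le{\bf 1}_{\{V_\theta=0\}}\,\theta_+^n$.
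\end{pro}

\begin{proof}
The form $\theta_+^n$ is continuous, since its density with respect to $\omega^n$ is the product of the positive parts of the eigenvalues of $\theta$. A lower test $q$ for the function $0$ satisfies $dd^cq\le0$ at the contact point, so $(\theta+dd^cq)^n_+\le\theta_+^n$ there. Thus $0$ is a viscosity supersolution of $(\theta+dd^cu)^n=e^{\beta u}\theta_+^n$ for every $\beta>0$. Theorem \ref{thm:global} gives $\MA(V_\theta)\le e^{\beta V_\theta}\theta_+^n$, and we let $\beta\to+\infty$.
\end{proof}

\end{document}
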